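\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RM}{\mathbb R}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\CM}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\Un}{\mathrm U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Sharp thresholds for harmonic spinors]{Sharp thresholds for harmonic spinors on generalized Taub-NUT spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the space of harmonic $L^2$ spinors on cone bundles over a compact Hodge manifold when, near the two ends, the relative length of the circle fibers does not exceed a spectral constant of the base. This constant is optimal for every base. For complete $\Un(n)$-invariant metrics on $\CM^n$ it equals $4\lceil n/2\rceil$, and for even $n$ we obtain a necessary and sufficient condition for the absence of harmonic $L^2$ spinors. These results strengthen a vanishing theorem of A.~and S.~Moroianu.
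\end{abstract}
\subjclass[2020]{58J50, 58J20, 53C27}
\keywords{Dirac operator, harmonic $L^2$ spinors, Berger metrics, generalized Taub-NUT metrics.}
\maketitle

\section{Introduction}

The Taub-NUT metric and its deformations by Iwai and Katayama \cite{IK} belong to the family of complete $\Un(n)$-invariant metrics on $\CM^n$, $n\ge2$. Let $g_T$ be the Berger metric on $S^{2n-1}$, obtained from the unit round metric by multiplying lengths along the Hopf fibers by $T$. Away from the origin, each member of the family can be written as
\begin{equation}\label{un}
g=dt^2+r^2(t)\,g_{T(t)},\qquad t\in\RM^+=(0,\infty).
\end{equation}
We ask for which functions $r$ and $T$ the Dirac operator of $g$ has a non-zero $L^2$ kernel.

For the Iwai-Katayama metrics, the index on balls and annuli was computed in \cite{CMV}. S.~Moroianu and Vi\c sinescu \cite{MV} showed that the $L^2$ kernel on $\RM^4$ is finite-dimensional, and conjectured that the $L^2$ index, or axial anomaly, is zero. A.~and S.~Moroianu \cite{MM} proved this when the four parameters of the metric are positive. Their main theorem concerns metrics of the form \eqref{un} in which the sphere is replaced by a circle bundle over a Hodge manifold $B$ of complex dimension $m$. It excludes harmonic $L^2$ spinors bounded near $t=0$ under the assumptions
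\begin{equation}\label{old}
\int_1^\infty e^{-\int_1^t\frac{du}{r(u)}}\,dt=\infty,\qquad
\lim_{t\to0}r(t)=0,\qquad
\tfrac{m-1}{m}<T^2\le1\ \text{ on }\RM^+ .
\end{equation}
The later work known to us, such as \cite{JS,Fr,FK}, treats twisted Dirac operators for particular Ricci-flat metrics and does not relax \eqref{old}. We find here the exact bound on $T$. On $\CM^n$ the answer is the following.

\begin{theorem}\label{th1}
Let $n\ge2$ and $N=4\lceil n/2\rceil$. Let $g$ be a smooth complete $\Un(n)$-invariant metric on $\CM^n$, written as in \eqref{un}.
\begin{enumerate}
\item There are no non-zero harmonic $L^2$ spinors if
\begin{equation}\label{crit}
\int_1^\infty\exp\left(\int_1^t\frac{N-T(u)}{r(u)}\,du\right)dt=\infty,
\end{equation}
in particular if $T\le N$ outside a compact set.
\item If $n$ is even and \eqref{crit} fails, then non-zero harmonic $L^2$ spinors exist.
\item For every $n$ and every $T_1>N$, some metric of this type with $T\le T_1$ everywhere carries a non-zero harmonic $L^2$ spinor.
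\end{enumerate}
\end{theorem}

This decides the question for every complete $\Un(2)$-invariant metric on $\RM^4$. It also proves the conjecture of \cite{MV} in the whole range of parameters for which it was stated, part of which violates \eqref{old}.

Our main result, Theorem \ref{main}, holds over any Hodge base. We attach to $B$ a constant $T_*>0$, given by an explicit formula in the eigenvalues of its spin$^c$ Dirac operators. Suppose that the volume of the slices tends to zero as $t\to0$, and that $T\le T_*$ near $0$ and near $\infty$. Then the harmonic $L^2$ spinors bounded near $t=0$ form an explicit finite sum of Dolbeault cohomology groups of $B$. The sum is empty when the scalar curvature of $B$ is greater than $-2$. No lower bound on $T$, no bound on compact sets and no growth condition on $r$ are needed, and by Proposition \ref{sharp} the constant $T_*$ cannot be increased for any base. The theorem also has integral versions of these hypotheses, and it contains the result of \cite{MM}.

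We take from \cite{MM} the separation of variables, which leads to linear systems in two unknown functions $U,W$, and the idea of studying the sign of $UW$. The same $2\times2$ blocks describe the Dirac spectrum of a single circle bundle; see \cite{Hi,Ba,Ni,Sa}. In particular, for even $n$ the number $N=2n$ is the parameter at which Hitchin \cite{Hi} and B\"ar \cite{Ba} found harmonic spinors on Berger spheres. We add two observations. The products $|U|^{1+p}|W|^{1-p}$ are monotone for suitable $p$, however fast $T$ varies. Moreover, the blocks for which this requires a bound on $T$ are those in which the auxiliary curvature enters the Lichnerowicz formula with a favorable sign. For odd $n$ no Berger metric on $S^{2n-1}$ has harmonic spinors, and the threshold is caused by oscillations of $T$.

Section \ref{s2} fixes the class of metrics, and Section \ref{s3} reduces the Dirac equation to ordinary differential equations. In Section \ref{s4} we estimate the relevant eigenvalues of the base and define $T_*$. The main theorem and its optimality are proved in Section \ref{s5}. Section \ref{s6} contains the applications to line bundles and to $\CM^n$.

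\section{Circle fibered metrics and the Berger parameter}\label{s2}

Throughout, $(B,g_B,\Omega)$ is a compact connected K\"ahler manifold of complex dimension $m\ge1$, and $S$ is the minimum of its scalar curvature. We assume given a Hermitian holomorphic line bundle $L\to B$ whose circle bundle $M_0$ has connection form $i\xi$ with $d\xi=\Omega$. Thus $c_1(L)=-[\Omega]/2\pi$. Pull-backs are omitted from the notation.

Following \cite{MM}, a \emph{circle-fibered warped product} (CFWP) over $B$ is the manifold $M=\RM^+\times M_0$ with a metric
\[
g=dt^2+\alpha^2(t)g_B+\beta^2(t)\xi\otimes\xi
=dt^2+r^2(t)\left(\tfrac12g_B+T^2(t)\xi\otimes\xi\right),
\]
where $\alpha,\beta$ are smooth and positive, $r=\sqrt2\,\alpha$ and $T=\beta/r$. We call $T$ the \emph{Berger parameter}. For $\kappa\in\RM$ we set
\begin{equation}\label{defs}
v=\alpha^{2m}\beta,\qquad x(t)=\int_1^t\frac{du}{r(u)},\qquad
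E_\kappa(t)=\exp\int_1^t\frac{\kappa-T(u)}{r(u)}\,du.
\end{equation}
The volume of the slice $\{t\}\times M_0$ is a constant multiple of $v(t)$. A prime on a function will always mean $d/dx=r\,d/dt$.

\begin{example}\label{exun}
Let $n=m+1$, $B=\CP^m$ and $L=\cO(-1)$. We use the Fubini-Study metric with $\mathrm{Ric}=n\,g_B$, so that $\frac12g_B+T^2\xi\otimes\xi=g_T$. Let $g$ be a smooth complete $\Un(n)$-invariant metric on $\CM^n$. Invariance under the isotropy group $\Un(n-1)$ gives
\[
g=A^2d|z|^2+r^2\left(\tfrac12g_B+T^2(\xi+C\,d|z|)^2\right),
\]
with $A,C,r,T$ functions of $|z|$. We remove $C$ by rotating each sphere along its Hopf fibers, and put $t=\int_0^{|z|}A$. By completeness $t$ ranges over $\RM^+$, so $\CM^n\setminus\{0\}$ is a CFWP. At the origin $g$ is a multiple of the Euclidean metric. Hence $r=t+O(t^2)$ and $T=1+O(t)$, and up to positive constant factors
\begin{equation}\label{origin}
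v\sim t^{2n-1},\qquad E_\kappa\sim t^{\kappa-1}\qquad\text{as }t\to0.
\end{equation}
\end{example}

\begin{example}\label{exik}
The Iwai-Katayama metrics on $\CM^2$ are
\[
g_{IK}=\frac{a+bu}{u}\left(du^2+4u^2g_T\right),\qquad
T=\frac1{\sqrt{1+cu+d\,u^2}},\qquad u=|z|^2 .
\]
They are smooth and complete for $a,b,d>0$ and $c>-2\sqrt d$, which is the range considered in \cite{MV}. In \cite{MM} it is assumed that $c>0$. For $c<0$ the maximum of $T$ is $(1-c^2/4d)^{-1/2}$, which can be any number greater than $1$. The same formula defines smooth complete metrics on every $\CM^n$. For $n\ge3$ none of them satisfies \eqref{old}, because $T\to0$ at infinity.
\end{example}

\section{Spinors on CFWP's}\label{s3}

As in \cite{MM}, we assume that $B$ has a spin$^c$ structure with auxiliary bundle $L^{k_0}$ for some $k_0\in\ZM$, and we give $M$ the induced spin structure. This choice is regarded as part of the data of the base. It amounts to a square root $F_{k_0}$ of $K_B\otimes L^{k_0}$. From now on $k$ denotes an element of $k_0+2\ZM$, and
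\[
F_k=F_{k_0}\otimes L^{(k-k_0)/2},\qquad
\Sigma_k=\bigoplus_{l=0}^m\Sigma_k^l,\qquad
\Sigma_k^l=\Lambda^{0,l}B\otimes F_k .
\]
Then $\Sigma_k$ is the spinor bundle with auxiliary bundle $L^k$, and its Dirac operator is $D_k=\sqrt2(\db+\db^*)$. Clifford multiplication by $\Omega$ equals $i(2l-m)$ on $\Sigma_k^l$ (see \cite{Hi,Ki}). For $\Psi=\sum\Psi_l$ we write $\bar\Psi=\sum(-1)^l\Psi_l$.

We shall use the following result, which is Lemma 3.5 and equation (5.2) of \cite{MM}. For fibers of constant length see also \cite{AB}.

\begin{prop}[\cite{MM}]\label{sep}
Let $\e=\pm1$. Under the circle action, a smooth section $\Phi$ of the half-spinor bundle $\Sigma^\e M$ splits into Fourier components indexed by $k$, which are orthogonal on each fiber. The length of a component is at most the maximum of $|\Phi|$ on the fiber. The components of index $k$ are identified, preserving pointwise lengths, with the smooth families $(\Psi_t)_{t>0}$ of sections of $\Sigma_k$. The spinor $\Phi$ is harmonic if and only if every component satisfies
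\[
\tfrac1\alpha D_k\Psi+i\left(\partial_t+\tfrac{m\,\partial_t\alpha}{\alpha}+\tfrac{\partial_t\beta}{2\beta}\right)\bar\Psi
=\e\left(\tfrac{\beta}{4\alpha^2}\,\Omega\cdot\Psi+\tfrac{ik}{2\beta}\Psi\right).
\]
\end{prop}

Put $\Theta=v^{1/2}\Psi$ and $\delta=\e(-1)^l$. After multiplication by $r$, the $\Sigma_k^l$-part of this equation becomes
\begin{equation}\label{theta}
\Theta_l'=\delta\mu_{k,l}\Theta_l+(-1)^li\sqrt2\,(D_k\Theta)_l,\qquad
\mu_{k,l}:=\tfrac12\left(\tfrac kT-(m-2l)T\right).
\end{equation}

Let $\cH=\cH^+\oplus\cH^-$ be the space of harmonic $L^2$ spinors on $M$ which are bounded near $t=0$. They are smooth by elliptic regularity. By Proposition \ref{sep}, their components satisfy
\begin{equation}\label{bounds}
\int_0^\infty\|\Theta_t\|^2dt<\infty,\qquad \|\Theta_t\|^2=O(v(t))\ \text{ as }t\to0,
\end{equation}
where $\|\cdot\|$ is the norm of the $L^2$ product $(\cdot,\cdot)$ on $B$.

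\begin{defi}
A \emph{mode} is a triple $(k,l,\sigma)$, with $0\le l\le m-1$ and $\sigma>0$, for which there are sections $\phi$ of $\Sigma_k^l$ and $\psi$ of $\Sigma_k^{l+1}$ of unit norm such that
\[
\sqrt2D_k\phi=\sigma\psi,\qquad \sqrt2D_k\psi=\sigma\phi .
\]
Given a mode, we write $j=m-1-2l$ and $y=y(T)=k/T-jT$. The mode is \emph{critical} if $j=0$ or $jk>0$.
\end{defi}

Comparing degrees gives $\db^*\phi=0$ and $\db\psi=0$. By Hodge theory, the sections $\phi,\psi$ of all the modes with a given $k$ span a dense subspace of $(\ker D_k)^\perp$, while $\ker D_k=\bigoplus_lH^l(B,F_k)$.

For a solution of \eqref{theta} and a mode, set $U=(\Theta,\phi)$ and $W=(-1)^li\,(\Theta,\psi)$. Since $2\mu_{k,l}=y-T$ and $2\mu_{k,l+1}=y+T$, we obtain
\begin{equation}\label{sys}
\begin{split}
U'&=\tfrac\delta2(y-T)\,U+\sigma W,\\
W'&=\sigma U-\tfrac\delta2(y+T)\,W.
\end{split}
\end{equation}
Conversely, each solution of \eqref{sys} gives the solution $\Theta=U\phi-(-1)^liW\psi$ of \eqref{theta}. The corresponding spinor belongs to $\cH$ exactly when $Z:=|U|^2+|W|^2$ satisfies
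\begin{equation}\label{Z}
\int_0^\infty Z\,dt<\infty,\qquad Z=O(v)\ \text{ as }t\to0.
\end{equation}

\section{Spinors on the Hodge base}\label{s4}

Let $\rho_1,\dots,\rho_m$ be the eigenvalues of the Ricci tensor at a point of $B$, and let $\theta^1,\dots,\theta^m$ be a unitary coframe diagonalizing it. The curvature of $F_k$ has eigenvalues $-(\rho_i+k)/2$ with respect to $\Omega$. The two Bochner-Kodaira formulas (see \cite[\S1]{Siu}) therefore read
\begin{equation}\label{BK}
D_k^2=2(\nabla^{0,1})^*\nabla^{0,1}+\sum_{i\in I}(\rho_i-k)
=2(\nabla^{1,0})^*\nabla^{1,0}+\sum_{i\notin I}(\rho_i+k).
\end{equation}
Here the sums give the action of the curvature terms on $\bar\theta^I\otimes F_k$, for $I\subset\{1,\dots,m\}$. The mean of the two expressions is the Lichnerowicz formula. It shows that
\begin{equation}\label{Lich}
\|D_k\chi\|^2\ge\|\nabla\chi\|^2+\tfrac14\big(S+2k(m-2l)\big)\|\chi\|^2
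\end{equation}
for all sections $\chi$ of $\Sigma_k^l$. In particular,
\begin{equation}\label{van}
H^l(B,F_k)\ne0\quad\Longrightarrow\quad k(m-2l)\le-S/2 .
\end{equation}

The first estimate below is obtained by applying Kirchberg's argument \cite{Ki} to $D_k$.

\begin{lemma}\label{gap}
Every critical mode satisfies
\[
\sigma^2\ge\tfrac{m+1}{2m}\,(S+2|k|).
\]
If $\mathrm{Ric}\ge\rho\, g_B$ for a constant $\rho$, it also satisfies $\sigma^2\ge(m+1+|j|)(\rho+|k|)$.
\end{lemma}

\begin{proof}
The exterior product $\Lambda^{0,1}\otimes\Lambda^{0,l}\to\Lambda^{0,l+1}$ has norm $\sqrt{l+1}$, and the contraction $\Lambda^{1,0}\otimes\Lambda^{0,l+1}\to\Lambda^{0,l}$ has norm $\sqrt{m-l}$. As $2(l+1)=m+1-j$ and $2(m-l)=m+1+j$, we get
\[
\tfrac{\sigma^2}2=2\|\db\phi\|^2\le(m+1-j)\|\nabla\phi\|^2,\qquad
\tfrac{\sigma^2}2=2\|\db^*\psi\|^2\le(m+1+j)\|\nabla\psi\|^2 .
\]
For a critical mode, either $j,k\ge0$ or $j,k\le0$. In the first case we apply \eqref{Lich} to $\phi$, noting that $k(m-2l)=k(j+1)\ge|k|$. In the second we apply it to $\psi$, noting that $k(m-2l-2)=k(j-1)\ge|k|$. Both times the result is
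\[
\frac{\sigma^2}2\ge\frac{\sigma^2}{2(m+1)}+\frac{S+2|k|}4,
\]
which is the first estimate.

The second expression in \eqref{BK}, applied to $\phi$, gives $\sigma^2\ge(m+1+j)(\rho+k)$. The first expression, applied to $\psi$, gives $\sigma^2\ge(m+1-j)(\rho-k)$. One of these is the second estimate.
\end{proof}

To a critical mode we associate the positive solution $\tau$ of
\begin{equation}\label{tau}
\tau^2=4\sigma^2+\big(|k|/\tau-|j|\tau\big)_+^2,
\end{equation}
where $z_+=\max(z,0)$. It exists and is unique, because the right-hand side is a continuous non-increasing function of $\tau>0$ bounded below by $4\sigma^2$.

\begin{defi}
We set $\nu=\min 2\sigma$ and $T_*=\min\tau$, where both minima are taken over the critical modes.
\end{defi}

Critical modes exist, since every mode with $l=0$ and $k>0$ is critical. By Lemma \ref{gap} and the discreteness of the spectrum of each $D_k$, only finitely many of them have $\sigma$ below a given bound. Hence the minima are attained, and
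\begin{equation}\label{nu}
T_*\ge\nu>0,\qquad \nu^2\ge\tfrac{2(m+1)}m\,S .
\end{equation}

\begin{lemma}\label{cp}
For the base $\CP^{n-1}$ of Example \ref{exun} we have $\nu=T_*=4\lceil n/2\rceil$. If $n$ is even, there is a mode with $k=j=0$ and $\sigma=n$.
\end{lemma}

\begin{proof}
Put $q=\lceil n/2\rceil$, so that $1\le q\le m$. Here $k\equiv j\equiv n$ modulo $2$, and $F_k=\cO(-(n+k)/2)$. Lemma \ref{gap} with $\rho=n$ gives $\sigma^2\ge(n+|j|)(n+|k|)\ge4q^2$ for every critical mode. Thus $\nu\ge4q$.

Now take $k=n-2q$ and $l=q-1$. Then $j=k\in\{0,-1\}$. The metric gives a parallel isomorphism
\[
\Sigma_k^q\simeq\Lambda^q\big(T^{1,0}B\otimes\cO(-1)\big)\otimes\cO(2q-n),
\]
and the right-hand side is globally generated, by the Euler sequence. Let $\psi$ be a holomorphic section of unit norm. Then $\nabla^{0,1}\psi=0$, so \eqref{BK} gives $D_k^2\psi=q(n-k)\psi=2q^2\psi$. The same formula gives $D_k^2\ge2q(q+1)$ on $\Sigma_k^{q+1}$. Since $\db$ commutes with $D_k^2$, it follows that $\db\psi=0$. Therefore $\psi$ and $\phi=\sqrt2D_k\psi/(2q)$ define a critical mode with $\sigma=2q$. For this mode the solution of \eqref{tau} is $\tau=4q$, so $T_*\le4q$.
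\end{proof}

\section{The space of harmonic spinors on a CFWP}\label{s5}

For $0\le l\le m$ we introduce the functions
\[
f_{k,l}(t)=\exp\int_1^t\left(\frac{k}{T(u)}-(m-2l)T(u)\right)\frac{du}{r(u)} .
\]
Let $I_\e$ be the finite set of pairs $(k,l)$ such that
\[
0<k(m-2l)\le-S/2
\]
and such that the power $f_{k,l}^{\,\delta}$, $\delta=\e(-1)^l$, is integrable on $\RM^+$ and is $O(v)$ as $t\to0$. We can now state the main result.

\begin{theorem}\label{main}
Let $(M,g)$ be a CFWP over a Hodge manifold $B$, with the spin structure of Section \ref{s3}. Assume that $\liminf_{t\to0}v(t)=0$ and that
\begin{enumerate}
\item[(A)] either $T\le T_*$ for all large $t$, or $\int_1^\infty E_\nu\,dt=\infty$.
\end{enumerate}
Assume also one of the following two conditions:
\begin{enumerate}
\item[(B)] either $T\le T_*$ for all small $t$, or $\liminf_{t\to0}vE_\nu=0$;
\item[(C)] no fraction with denominator at most $m$ lies strictly between $\inf T^2$ and $\sup T^2$, and for some $\kappa>0$ one has $\liminf_{t\to0}vE_\kappa=0$ and $\int_1^\infty e^{-\kappa x(t)}dt=\infty$.
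\end{enumerate}
Then the space of harmonic $L^2$ spinors of chirality $\e$ which are bounded near $t=0$ is
\begin{equation}\label{kernel}
\cH^\e\simeq\bigoplus_{(k,l)\in I_\e}H^l(B,F_k).
\end{equation}
If $S>-2$, or if \textup{(C)} holds, then $\cH=0$.
\end{theorem}

\begin{proof}
Let $\Theta$ correspond to the component of index $k$ of an element of $\cH^\e$. The main step is to show that $\Theta_t\in\ker D_k$ for all $t$. Suppose that this fails. Then for some mode we obtain a non-trivial solution $(U,W)$ of \eqref{sys}, which satisfies \eqref{Z} by \eqref{bounds}. The system has real coefficients, so we may take $U$ and $W$ real. By uniqueness for linear systems, $Z=U^2+W^2$ never vanishes.

\begin{lemma}\label{mono}
Let $J$ be an interval on which $UW$ has constant sign $s=\pm1$.
\begin{enumerate}
\item[(i)] We have $s(\log|UW|)'\ge2\sigma-T$ on $J$.
\item[(ii)] If the mode is not critical, or if $T\le T_*$ on $J$, there is a function $Q$ on $J$ such that $0<Q\le Z$ and $sQ$ is non-decreasing.
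\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in[-1,1]$ let $Q=|U|^{1+s\delta p}\,|W|^{1-s\delta p}$. Then $0<Q\le\max(U^2,W^2)\le Z$. From \eqref{sys},
\[
s(\log Q)'=p\,y-s\delta T+\sigma\left((1+s\delta p)\left|\frac WU\right|+(1-s\delta p)\left|\frac UW\right|\right).
\]
The inequality between the arithmetic and geometric means gives
\[
s(\log Q)'\ge h_p(T):=2\sigma\sqrt{1-p^2}+p\,y(T)-T .
\]
The choice $p=0$ proves (i).

If the mode is not critical, then $j\ne0$ and $jk\le0$. For $p=-\sgn j$ we find $h_p(T)=|k|/T+(|j|-1)T\ge0$.

If the mode is critical, let $z=(|k|/\tau-|j|\tau)_+$ and $p=\sgn(k)\,z/\tau$. By \eqref{tau} we have $1-p^2=4\sigma^2/\tau^2$, so
\[
h_p(T)=\frac{4\sigma^2}\tau+\frac z\tau\left(\frac{|k|}T-|j|T\right)-T .
\]
This is a decreasing function of $T$ which vanishes at $T=\tau$. It is therefore non-negative when $T\le T_*\le\tau$.
\end{proof}

\begin{lemma}\label{neg}
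The product $UW$ is negative on $\RM^+$.
\end{lemma}

\begin{proof}
By \eqref{sys},
\begin{equation}\label{prod}
(UW)'=-\delta T\,UW+\sigma Z,
\end{equation}
so $UW\exp(\delta\int T\,dx)$ is strictly increasing. If $UW\ge0$ at some $t_0$, then $UW>0$ on $(t_0,\infty)$. If the mode is not critical, or if $T\le T_*$ for large $t$, Lemma \ref{mono}(ii) bounds $Z$ from below by a positive constant near infinity. In the remaining case, $2\sigma\ge\nu$ and $\int_1^\infty E_\nu\,dt=\infty$ by (A). Lemma \ref{mono}(i) then shows that $UW/E_\nu$ is non-decreasing on $(t_0,\infty)$. In either case $\int_1^\infty Z\,dt=\infty$, contrary to \eqref{Z}.
\end{proof}

We may now use Lemma \ref{mono} with $s=-1$ on any interval. From \eqref{Z} and the assumption on $v$ we have
\begin{equation}\label{zero}
\liminf_{t\to0}Z=0 .
\end{equation}
Hence no positive non-increasing function is bounded above by $Z$ near $t=0$. By Lemma \ref{mono}(ii), the mode is critical and the first alternative in (B) fails. By Lemma \ref{mono}(i), the positive function $|UW|E_\kappa$ is non-increasing whenever $\kappa\le2\sigma$. Since $|UW|=O(v)$, it follows that
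\begin{equation}\label{low}
\liminf_{t\to0}vE_\kappa>0\qquad\text{for all }\kappa\le2\sigma .
\end{equation}
As $\nu\le2\sigma$, the second alternative in (B) fails too.

So (C) holds, and by \eqref{low} its constant satisfies $\kappa>2\sigma$. Since $UW<0$, the system can be written as
\[
|U|'=\delta\mu_{k,l}|U|-\sigma|W|,\qquad
|W|'=-\delta\mu_{k,l+1}|W|-\sigma|U| .
\]
We have $2T\mu_{k,l}=k-(m-2l)T^2$, so by (C) none of the functions $\mu_{k,0},\dots,\mu_{k,m}$ changes sign. If one of the coefficients $\delta\mu_{k,l}$, $-\delta\mu_{k,l+1}$ were everywhere non-positive, then $|U|$ or $|W|$ would be decreasing, which \eqref{zero} forbids. Thus both are everywhere non-negative, and
\[
(|U|+|W|)'\ge-\sigma(|U|+|W|).
\]
For $t\ge1$ this gives $Z\ge Ce^{-2\sigma x}\ge Ce^{-\kappa x}$ with $C>0$. By (C), this contradicts \eqref{Z}.

We have proved that $D_k\Theta_t=0$ for all $t$. Equation \eqref{theta} now decouples, and its solutions are
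\begin{equation}\label{explicit}
\Theta_l(t)=f_{k,l}(t)^{\delta/2}\,\chi_l,\qquad \chi_l\in\ker D_k|_{\Sigma_k^l}\simeq H^l(B,F_k).
\end{equation}
Suppose that $\chi_l\ne0$. By \eqref{bounds}, the positive function $f_{k,l}^{\,\delta}$ is integrable and is $O(v)$ at $0$. Its lower limit is then zero at both ends of $\RM^+$, so it is not monotone. Hence $\mu_{k,l}$ changes sign, which forces $k(m-2l)>0$ and is incompatible with (C). Together with \eqref{van}, this shows that $(k,l)\in I_\e$. Conversely, for $(k,l)\in I_\e$, formula \eqref{explicit} defines an element of $\cH^\e$ for every $\chi_l$. This proves \eqref{kernel}, and the vanishing under (C). Finally, $I_\e$ is empty for $S>-2$, because $k(m-2l)$ is an integer.
\end{proof}

\begin{remark}
Theorem 5.1 of \cite{MM} is a special case. Indeed, assume \eqref{old}. Then $v\to0$ at the origin, $E_\nu\ge e^{-x}$ for $t\ge1$, and $E_1\le1$ for $t\le1$. The interval $(\frac{m-1}m,1)$ contains no fraction with denominator at most $m$. So (A) holds, and (C) holds with $\kappa=1$. For the same reasons, the pinching interval in \eqref{old} may be replaced by any interval between two consecutive such fractions in $[0,1]$, for instance by $0<T^2\le1/m$.
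\end{remark}

In view of \eqref{nu}, the spectral data can be traded for a curvature bound.

\begin{cor}\label{scal}
Assume that $S>0$, that $\liminf_{t\to0}\alpha^{2m}\beta=0$, and that
\[
\beta^2\le\tfrac{4(m+1)}m\,S\,\alpha^2
\]
outside a compact subset of $\RM^+$. Then $\cH=0$.
\end{cor}

We next show that $T_*$ cannot be replaced in (A) by a larger number, whatever the base. By Lemma \ref{cp}, the constant in Corollary \ref{scal} is then optimal for odd $m$. The construction uses stabilization by fast periodic switching, a standard device in control theory (see \cite{Li}).

\begin{prop}\label{sharp}
Let $T_1>T_*$, $0<T_0<\nu$ and $0<\eta\le(\nu-T_0)/(2m+1)$. There is a CFWP over $B$ with $T\le T_1$ everywhere, and with $r=\eta t$ and $T=T_0$ near $t=0$, for which $\dim\cH$ is strictly larger than the value given by \eqref{kernel}.
\end{prop}

\begin{proof}
Fix a critical mode with $\tau=T_*$, and choose $\e$ so that $\delta=1$. We construct $T$ and $r$ as functions of $x\in\RM$; the additive normalization of $x$ plays no role in \eqref{sys}. When $T$ is constant, the matrix of \eqref{sys} has the eigenvalues
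\begin{equation}\label{eig}
\tfrac12\left(-T\pm\sqrt{4\sigma^2+y(T)^2}\right).
\end{equation}

We first choose $T\le T_1$ on $[1,\infty)$ so that all solutions decay exponentially as $x\to\infty$. Since $T_1>\tau$, we have
\[
T_1^2>4\sigma^2+\big(|k|/T_1-|j|T_1\big)_+^2 .
\]
If $|k|/T_1\ge|j|T_1$, the last term equals $y(T_1)^2$. Both numbers \eqref{eig} are then negative at $T_1$, and we take $T=T_1$.

Otherwise $j\ne0$, hence $jk>0$. Since $T_1>2\sigma$, there is a smooth $1$-periodic function $\zeta:\RM\to[0,1]$, equal to $1$ on some interval, with $T_1\int_0^1(1-\zeta)>2\sigma$. For $w\in[0,1)$ put $P_w=T_1(1-w\zeta)$. The mean value of $|k|/P_w-|j|P_w$ is negative for $w=0$ and tends to $+\infty$ as $w\to1$. We fix $w$ for which it vanishes. Then $y(P_w)$ has mean zero, and $P_w$ has mean greater than $2\sigma$. For $x\ge1$ let
\[
T(x)=P_w(\omega x),\qquad R(x)=\int_1^xy(T(u))\,du,\qquad G=e^{-R}U^2+e^RW^2,
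\]
where $\omega>0$ and $(U,W)$ is any real solution of \eqref{sys}. Since $2|UW|\le G$,
\[
G'=-TG+4\sigma\cosh(R)\,UW\le(2\sigma\cosh R-T)\,G .
\]
Now $\sup|R|=O(1/\omega)$. For large $\omega$, the supremum of $2\sigma\cosh R$ is therefore smaller than the mean of $T$. Then $G$ decays exponentially, and so does $Z$.

In both cases we extend $T$ to a smooth function $\RM\to(0,T_1]$ equal to $T_0$ for $x\le0$. We choose a smooth positive function $r$ equal to $e^{\eta x}$ for $x\le0$ and to $1$ for $x\ge1$, and we set $t=\int_{-\infty}^xr$. This defines a CFWP with $r=\eta t$ near $t=0$. By \eqref{eig}, the system has a solution such that $Z=e^{\gamma x}$ for $x\le0$, where
\[
\gamma=\sqrt{4\sigma^2+y(T_0)^2}-T_0\ge\nu-T_0\ge(2m+1)\eta .
\]
For $x\le0$ the function $v$ is a multiple of $e^{(2m+1)\eta x}$, so \eqref{Z} holds. We obtain a non-zero element of $\cH$. It is orthogonal to the spinors \eqref{explicit}, which still belong to $\cH$ for $(k,l)\in I_\e$.
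\end{proof}

\section{Axial anomaly for complete metrics on line bundles and on $\CM^n$}\label{s6}

In this section $M$ is the complement of a compact submanifold of codimension at least $2$ in a complete spin manifold $\hat M$. There are cut-off functions vanishing near this submanifold, and tending to $1$ on $M$, whose differentials tend to $0$ in $L^1$. An element of $\cH$ is therefore a weak solution of the Dirac equation on $\hat M$, and hence a smooth one. So $\cH$ is the full $L^2$ kernel of the Dirac operator of $\hat M$.

\subsection{Metrics on line bundles}
Theorem \ref{main} does not require $\alpha$ to vanish at $t=0$, so it applies when only the circle fibers collapse. A spin structure on the total space of $L$ is a spin structure on $TB\oplus L$, that is, a spin$^c$ structure on $B$ with $k_0=1$.

\begin{cor}
Suppose that the total space of $L$ is spin. Let $g$ be a CFWP metric which satisfies \textup{(A)} and extends smoothly across the zero section, with $\alpha(0)>0$ and $\beta=t+O(t^2)$. Then the $L^2$ kernel of the Dirac operator of $(L,g)$ is the sum of the groups $H^l(B,F_k)$ over the pairs with $k$ odd, $0<k(m-2l)\le-S/2$ and
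\[
\int_1^\infty\exp\left(\int_1^t\Big(\frac{|k|}{\beta}-\frac{|m-2l|\,\beta}{2\alpha^2}\Big)du\right)dt<\infty .
\]
If $\beta/\alpha\to0$ at infinity, then \textup{(A)} holds and the kernel is zero, for every base.
\end{cor}

\begin{proof}
Near $t=0$ the function $E_\nu$ is bounded, while $v\sim t$ and $f_{k,l}\sim t^k$ up to constant factors. Thus (B) holds, and $f_{k,l}^{\,\delta}=O(v)$ exactly when $\delta=\sgn k$. For this $\delta$ and for $k(m-2l)>0$, the integrand above is $f_{k,l}^{\,\delta}$. The first assertion now follows from \eqref{kernel}. If $T\to0$, then $T\le T_*$ for large $t$, and each integrand is eventually increasing.
\end{proof}

The cohomological terms do occur. Let $m\ge2$, let $B\subset\CP^{m+1}$ be a smooth hypersurface of degree $m+3$, and let $L=\cO(-1)=K_B^{-1}$, with $F_1$ trivial. If $T=2$ and $r=2t$ for large $t$, then $E_\nu\sim t^{\nu/2-1}$ and $f_{1,0}\sim t^{1/4-m}$ at infinity. So (A) holds, and $H^0(B,F_1)=\CM$ contributes to the kernel.

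\subsection{Unitary invariant metrics on $\CM^n$}
We return to the metrics of Example \ref{exun}.

\begin{proof}[Proof of Theorem \ref{th1}]
The manifold $\CM^n\setminus\{0\}$ is simply connected, so it has only one spin structure. We have $S>0$, and $\nu=T_*=N$ by Lemma \ref{cp}. By \eqref{origin}, both $v$ and $vE_N$ tend to $0$ at the origin, so (B) holds. Condition \eqref{crit} says that $\int_1^\infty E_N\,dt=\infty$, which gives (A). Thus (1) follows from Theorem \ref{main}.

Let $n$ be even, and take the mode of Lemma \ref{cp} with $k=j=0$ and $2\sigma=2n=N$. For $\delta=1$, the system \eqref{sys} has the solution $U=W=E_N^{1/2}$. By \eqref{origin}, $Z=2E_N=O(v)$ at the origin. If \eqref{crit} fails, then $Z$ is also integrable, so \eqref{Z} holds. This proves (2).

For (3), apply Proposition \ref{sharp} with $T_0=\eta=1$, which is allowed because $N-1\ge2m+1$. The resulting metric is Euclidean near the origin. It therefore extends to a smooth complete $\Un(n)$-invariant metric on $\CM^n$.
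\end{proof}

In Example \ref{exik} the Berger parameter tends to $0$ at infinity. This gives the conjecture of \cite{MV} in its full range, together with its analogue in higher dimensions.

\begin{cor}
For all $a,b,d>0$, $c>-2\sqrt d$ and $n\ge2$, the metric $g_{IK}$ on $\CM^n$ has no non-zero harmonic $L^2$ spinors.
\end{cor}

\begin{remark}
For $n=2$ every mode has $l=0$, so $\delta=\e$. If $\delta=-1$, then \eqref{prod} shows that $UW$ increases once it is non-negative, so Lemma \ref{neg} holds without (A). Hence $\cH^-=0$ for every complete $\Un(2)$-invariant metric on $\RM^4$. The axial anomaly $\dim\cH^+-\dim\cH^-$, which we allow to be infinite, is thus zero if and only if \eqref{crit} holds with $N=4$.
\end{remark}

\begin{remark}
The complex hyperbolic metric has $r=\sinh t$ and $T=\cosh t$, so \eqref{crit} fails. By \cite{GS}, it has non-zero harmonic $L^2$ spinors exactly when $n$ is even. This agrees with Theorem \ref{th1}(2), and shows that the parity assumption there is needed.

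For odd $n$, the examples in Theorem \ref{th1}(3) have no harmonic spinors on any slice. Indeed, such a spinor would give a constant solution of \eqref{theta} with $T$ constant. On $\ker D_k$ this is excluded by \eqref{van}, which gives $k(m-2l)<0$ and hence $\mu_{k,l}\ne0$. For a mode, \eqref{eig} would require $T^2-y^2=4\sigma^2$. But $j$ is odd, so $T^2-y^2\le2jk$. This is at most $0$ for a non-critical mode, and is less than $4\sigma^2$ for a critical mode by Lemma \ref{gap}.
\end{remark}

\end{document}
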